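\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\diam}{diam}

\title{The largest part of a cylindric partition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\allowdisplaybreaks

\begin{document}
\begin{abstract}
Kanade and Russell conjectured that the number of cylindric partitions of $n$ with a given profile and largest part $k$ is unimodal in $k$, and likewise for tight cylindric partitions. We prove both statements for every profile and all sufficiently large $n$, and we find the profiles that have to be excluded if the decrease is to be strict. We also locate the peak and prove a local Gumbel law. At level one we recover a theorem of Szekeres.
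\end{abstract}
\maketitle

\section{Overview}

Let $p(n,k)$ count the partitions of $n$ with largest part $k$. A theorem of Szekeres \cite{Sze} says that, once $n$ is large,
\[
p(n,1)\le\cdots\le p(n,k^*)\ge\cdots\ge p(n,n),\qquad k^*\sim\frac{\sqrt{6n}}{2\pi}\log n .
\]
Erd\H{o}s and Lehner \cite{ErdLeh} had earlier found the Gumbel law for the largest part.

Ordinary partitions are the level one case of the cylindric partitions of Gessel and Krattenthaler \cite{GesKra}. For every profile, the weight generating function is an infinite product \cite{Bor}, \cite{FodWel}. The tight cylindric partitions are counted by the principally specialized characters of the standard $\widehat{\mathfrak{sl}}_r$ modules \cite{FodWel}. For both families the largest part is the statistic that drives the functional equations \cite{CorWel}, \cite{KanRus}.

On the basis of computations, Kanade and Russell \cite[Sec.\ 7, Question 4]{KanRus} suggested that Szekeres' phenomenon persists in both families. For a fixed profile and weight, the counts by largest part should increase strictly, peak at one or two consecutive values, and then decrease strictly.

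Asymptotics for the total number of cylindric partitions are due to Han and Xiong \cite{HanXio}. Limit laws for the largest part, in models where the weight is random, were obtained by Betea and Bouttier \cite{BetBou} and by Betea and Occelli \cite{BetOcc}. Such laws cannot decide unimodality, since neighboring counts at the peak have ratio $1+O(1/n)$. Szekeres' analysis starts from the product $1/(q;q)_k$, and bounded cylindric partitions have no such product in general. We work instead with the transfer matrices of \cite{KurSey} and \cite{DomDouJan}. We combine them with the probabilistic method that Fristedt \cite{Fri} and Romik \cite{Rom} used for ordinary partitions.

We obtain the following, for tight and for all cylindric partitions.
\begin{enumerate}
\item The unimodality conjectured by Kanade and Russell, for every profile and all large $n$ (Theorem \ref{thm:main}). The decrease is strict to the end when the level $\ell$ is at least $2$ and $(r,\ell)\ne(2,2)$. Otherwise, ties can occur among the last few terms (Remark \ref{rem:ties}).
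\item The position of the peak and a local Gumbel law, with explicit constants (Theorem \ref{thm:peak}).
\item The same results for the number of parts in the grounded partitions of Dousse, Hardiman, and Konan and their analogs in higher rank (Remark \ref{rem:grounded}).
\end{enumerate}
This falls short of the full conjecture, which concerns every $n$. Our threshold for $n$ depends on the rank and level, and we do not compute it.

\section{Basic definitions}

Fix a rank $r\ge2$ and a level $\ell\ge1$, and put $m=r+\ell$. Let $B$ be the finite set of \emph{profiles} $b=(b_1,\dots,b_r)\in\ZZ_{\ge0}^r$ with $b_1+\cdots+b_r=\ell$. Row indices are read modulo $r$, and partitions are padded with zeros.

\begin{defi}
A \emph{cylindric partition} of profile $b$ is a tuple $\pi=(\pi^{(1)},\dots,\pi^{(r)})$ of partitions with $\pi^{(i)}_j\ge\pi^{(i+1)}_{j+b_{i+1}}$ for all $i$ and all $j\geq1$. Its \emph{weight} is the sum of its entries. It is \emph{tight} if no positive integer occurs in all $r$ rows.
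\end{defi}

We treat the two families together. Put $\chi=0$ when counting tight cylindric partitions and $\chi=1$ when counting all of them.

\begin{defi}
For $0\le k\le\infty$, let $g_k(n;b)$ be the number of members of the family with profile $b$, weight $n$, and all parts at most $k$. Let $u_k(q)$ be the column vector with entries
\[
u_k(b;q)=\sum_n g_k(n;b)q^n\qquad(b\in B),
\]
and write $t_k(q)$ for this vector in the tight case. For a fixed profile $c$, put
\[
f(n,k)=g_k(n;c)-g_{k-1}(n;c),\qquad D(k)=f(n,k+1)-f(n,k).
\]
\end{defi}

Thus $f(n,k)$ is the coefficient of $z^kq^n$ in the series $T_c(z,q)$ or $C_c(z,q)$ of \cite{KanRus}.

\begin{ex}
For tight partitions of profile $(3,0)$, we have
\[
\sum_kf(6,k)z^k=2z^2+4z^3+3z^4+2z^5+z^6.
\]
\end{ex}

The next formula is needed only in Section \ref{sec:peak}.

\begin{thm}[\cite{Bor}, \cite{FodWel}; see {\cite[Sec.\ 2]{KanRus}}]\label{thm:prod}
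With $\theta(a;q)=(a;q)_\infty(q/a;q)_\infty$,
\[
u_\infty(c;q)=\frac{(q^r;q^r)_\infty^{1-\chi}(q^m;q^m)_\infty^{r-1}}{(q;q)_\infty^r}\prod_{1\le i<j\le r}\theta(q^{j-i+c_i+\cdots+c_{j-1}};q^m).
\]
\end{thm}

\section{Functional equations}

\subsection{Removing the largest parts}
For $b\in B$ and $d\in\ZZ^r$, define $b\cdot d$ by $(b\cdot d)_i=b_i-d_i+d_{i-1}$. Given $b,b'\in B$, the solutions of $b\cdot d=b'$ form a coset of $\ZZ(1,\dots,1)$. Exactly one of them has $\min_i d_i=0$, and we let $H(b,b')$ be the sum of its entries. Put $h=\ell(r-1)$, and let $A$ be the $0$--$1$ matrix that records the pairs with $H(b,b')=1$.

\begin{lem}\label{lem:H}
\begin{enumerate}[(a)]
\item $H(b,b')=0$ if and only if $b=b'$, and $A$ is irreducible.
\item For each $b$ there is a $b'$ with $H(b,b')=1$ and $H(b',b)=r-1$.
\item $H\le h$, and there is a cycle of profiles along which $H=h$.
\end{enumerate}
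\end{lem}
\begin{proof}
Let $e_i$ be the unit vectors. We have $H(b,b')=1$ exactly when $b'=b-e_i+e_{i+1}$ for some $i$ with $b_i>0$. This move is undone by $d=(1,\dots,1)-e_i$. Parts (a) and (b) follow.

For (c), the inequalities $d_i\le d_{i-1}+b_i$ and $\min_i d_i=0$ force every $d_i\le\ell$. Also $H(\ell e_i,\ell e_{i-1})=h$, by taking $d=\ell(1,\dots,1)-\ell e_{i-1}$.
\end{proof}

Define the matrices
\[
G(x)=\bigl(x^{H(b,b')}\bigr)_{b,b'\in B},\qquad M(x)=(1-x^r)^{-\chi}G(x),\qquad E(x)=M(x)-I.
\]
The power series $E(x)$ has nonnegative coefficients, and $E(x)=xA+O(x^2)$. The following recurrence is known in equivalent forms; see \cite[Thm.\ 9]{KurSey} and \cite[Thms.\ 1.20, 1.21]{DomDouJan}.

\begin{prop}\label{prop:rec}
We have $u_0=\one$ and $u_k(q)=M(q^k)u_{k-1}(q)$. In particular, $u_k=t_k/(q^r;q^r)_k^{\chi}$.
\end{prop}
\begin{proof}
Let $\pi$ have profile $b$ and parts at most $k$, and let row $i$ contain $d_i$ copies of $k$. The cylindric inequalities say precisely that $b\cdot d\in B$ and that deleting these parts leaves a cylindric partition of profile $b\cdot d$. The part $k$ is absent from some row exactly when $\min_i d_i=0$. Adding $(1,\dots,1)$ to $d$ adds $rk$ to the weight.
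\end{proof}

A tight partition of profile $b$ with parts at most $k$ is therefore a \emph{path} $b=b^{(k)},b^{(k-1)},\dots,b^{(0)}$ in $B$. Its $j$th step has size $H_j=H(b^{(j)},b^{(j-1)})$, and its weight is $\sum_jjH_j$. The largest part equals $k$ exactly when $H_k>0$.

\subsection{Raising the largest part}

\begin{prop}\label{prop:mono}
For $N\ge1$ we have $g_\infty(N;b)\ge g_\infty(N-1;b)$. The inequality is strict if $b$ has at least two nonzero entries and $(r,\ell)\ne(2,2)$.
\end{prop}
\begin{proof}
If $b_i=0$, then $\pi^{(i-1)}_1\ge\pi^{(i)}_1$. So the largest entry of $\pi$ is the first entry of some row $i$ with $b_i>0$. Take the least such $i$ and increase that entry by one. The result is cylindric, is tight if $\pi$ is, and has a unique largest entry. Hence this map is injective.

Suppose that $b_i,b_{i'}>0$ with $i<i'$. The following tight partitions of weight $N$ are not in the image; all unspecified rows are empty.
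\begin{itemize}
\item If $N=2j+1$, take $\pi^{(i)}=(j)$ and $\pi^{(i')}=(j+1)$.
\item If $N=2j$ and $r\ge3$, take $\pi^{(i)}=\pi^{(i')}=(j)$.
\item If $N=2j$, $r=2$ and $\ell\ge3$, put $(j,j)$ in a row $a$ with $b_a\ge2$.\qedhere
\end{itemize}
\end{proof}

\section{Unimodality}

This section is devoted to our main result.

\begin{thm}\label{thm:main}
There are constants $n_0$ and $N_0$, depending only on $r$ and $\ell$, with the following property. Let $c\in B$, $\chi\in\{0,1\}$ and $n\ge n_0$, and let $k_0$ be the least $k$ with $f(n,k)>0$. Then, for some $k^*$,
\begin{multline*}
f(n,k_0)<\cdots<f(n,k^*)\ge f(n,k^*+1)>f(n,k^*+2)>\cdots\\
\cdots>f(n,n-N_0)\ge\cdots\ge f(n,n).
\end{multline*}
If $\ell\ge2$ and $(r,\ell)\ne(2,2)$, then one can take $N_0=0$.
\end{thm}

\subsection{Preliminaries}
Let $\eps$ be real, with $\eps>0$ if $\chi=1$, and put $\rho=e^{-\eps}$. Negative $\eps$ will be needed for tight partitions. Give each partition of profile $b$ with parts at most $k$ a probability proportional to $\rho^{\text{weight}}$. Let $\mu_k(b,\eps)$ be the mean weight. It is continuous and strictly decreasing in $\eps$.

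By Proposition \ref{prop:rec}, the path of a random tight partition is a Markov chain with transition matrices
\[
P_j(b,b')=\rho^{jH(b,b')}\,\frac{t_{j-1}(b';\rho)}{t_j(b;\rho)}.
\]
When $\chi=1$, the weight has an additional independent summand with mean $\sum_{j\le k}rj/(e^{rj\eps}-1)$.

\begin{defi}
Let $K\ge1$ and $k\ge3$. The pair $(k,\eps)$ is \emph{$K$-admissible} if $-K\le\eps k\le K\log k$ and, in case $\chi=1$, also $\eps k\ge1/K$. We put $L=\min(k,1/|\eps|)$, so that $L\le k\le KL\log k$.
\end{defi}

Constants $C$ and implied constants depend only on $r$, $\ell$ and $K$. Matrix norms are operator norms on $\ell^\infty(B)$. The first lemma is a complex perturbation of the Doeblin--Dobrushin contraction argument.

\begin{lem}\label{lem:block}
\begin{enumerate}[(a)]
\item If $\eps k\ge-K$ and $1\le j\le k$, then all entries of $t_{j-1}(\rho)$ and $t_j(\rho)$ lie within a factor $C$ of one another.
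\item There is $\eta=\eta(r,\ell,K)>0$ such that, for $K$-admissible $(k,\eps)$ and $|\zeta|\le\eta/k$,
\[
\frac{u_k(b;\rho e^\zeta)}{u_k(b;\rho)}=e^{\Phi(\zeta)}\bigl(1+\delta_b(\zeta)\bigr).
\]
Here $\Phi$ and $\delta_b$ are analytic and vanish at $0$, and we have $|\Phi|\le CL$, $|\delta_b|\le1/2$ and $\delta_c=0$.
\end{enumerate}
\end{lem}
\begin{proof}
Put $x_j=\rho^j\le e^K$. Cut $1,\dots,k$ into consecutive blocks, closing a block as soon as its $x_j$ sum to at least $1$. A closed block is called complete; only the last block can be incomplete. Since $\|G(x)\|\le1+Cx$ for bounded $x\geq0$, the product of the $G(x_j)$ over any segment of a block is bounded. Its diagonal entries are at least $1$.

We claim that the product over a complete block has all entries at least $1/C$. Let $p=|B|$. If some $x_j$ in the block is at least $1/(2p)$, then every entry is at least $(2p)^{-h}$. Otherwise, the product dominates $\prod_j(I+x_jA)$ entrywise. In the latter, the coefficient of $A^a$ is at least $2^{-a}/a!$ for $a\le p$, and the claim follows from the irreducibility of $A$. This proves (a).

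For (b), first let $\chi=0$. There are $O(L)$ blocks, since $\sum_{j\le k}x_j=O(L)$. Replacing $\rho$ by $\rho e^\zeta$ changes $G(x_j)$ by $O(\eta x_j)$, and hence changes each block product by $O(\eta)$. Let $w_s(b)=t_j(b;\rho e^\zeta)/t_j(b;\rho)$, where $j$ is the last index of block $s$, and let $w_0=\one$. By (a),
\[
w_s=(Q_s+R_s)w_{s-1},\qquad\|R_s\|\le C_1\eta,
\]
where $Q_s$ is stochastic and has entries at least $1/C_1$ if the block is complete.

Write $\diam\delta=\max_{b,b'}|\delta(b)-\delta(b')|$. Then $\diam Q_s\delta\le\diam\delta$ always, and $\diam Q_s\delta\le(1-1/C_1)\diam\delta$ for a complete block. Suppose that
\[
w_{s-1}=\lambda_{s-1}(\one+\delta),\qquad\delta(c)=0,\qquad\diam\delta\le8C_1^2\eta,
\]
with $\lambda_{s-1}$ a nonzero scalar. The vector $w_s/\lambda_{s-1}=\one+Q_s\delta+R_s(\one+\delta)$ has $c$-entry $1+O(\eta)$. For a complete block, its diameter is at most $(8C_1^2-4C_1)\eta$. If $\eta$ is small, dividing by the $c$-entry shows that $w_s$ again has the displayed form, with $\lambda_s/\lambda_{s-1}=1+O(\eta)$. For a final incomplete block, the same holds with $\diam\delta=O(\eta)$. Now take $\Phi=\sum_s\log(\lambda_s/\lambda_{s-1})$.

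If $\chi=1$, there is the extra scalar factor $\prod_{j\le k}(1-\xi_j)^{-1}$, where $\xi_j=(e^{rj\zeta}-1)/(e^{rj\eps}-1)$. Taking $\eta\le1/(2K)$ gives $|\zeta|\le\eps/2$, so $|\xi_j|\le1/(e^{rj\eps/2}+1)$. The logarithm of this factor is therefore analytic and $O(L)$.
\end{proof}

\begin{lem}\label{lem:decay}
If $(k,\eps)$ is $K$-admissible, $k$ is large and $|\theta|\le\pi$, then
\[
|u_k(b;\rho e^{i\theta})|\le u_k(b;\rho)\exp\bigl(-\min(L^3\theta^2,L)/C\bigr).
\]
Consequently, for every $N$,
\begin{equation}\label{eq:upper}
g_k(N;b)\le CL^{-3/2}\rho^{-N}u_k(b;\rho).
\end{equation}
\end{lem}
\begin{proof}
Let $P_j(\theta)$ have entries $P_j(b,b')e^{i\theta jH(b,b')}$. The quotient $u_k(b;\rho e^{i\theta})/u_k(b;\rho)$ is the $b$-entry of $P_k(\theta)\cdots P_1(\theta)\one$, times a scalar of modulus at most $1$. Each $P_j(\theta)$ has norm $1$. For $j\le L$, all entries of $P_j$ are at least $1/C$, by Lemma \ref{lem:block}(a).

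Let $1\le a\le J=\lfloor(L-1)/2\rfloor$, and take $b'$ as in Lemma \ref{lem:H}(b). The routes $b,b,b$ and $b,b',b$ contribute to the same entry of $P_{2a+1}(\theta)P_{2a}(\theta)$, with phases $1$ and $e^{i(2ra+1)\theta}$. Such a pair of routes exists in every row, so
\[
\|P_{2a+1}(\theta)P_{2a}(\theta)\|\le1-\bigl(1-\cos(2ra+1)\theta\bigr)/C.
\]
It remains to show that
\[
\sum_{a=1}^J\bigl(1-\cos(2ra+1)\theta\bigr)\ge\min(J^3\theta^2,J)/C.
\]
For $|\theta|\le\pi/(2rJ+1)$, use $1-\cos x\ge2x^2/\pi^2$. For larger $|\theta|$, let $\alpha$ be the distance from $2r\theta$ to $2\pi\ZZ$.
\begin{itemize}
\item If $\alpha\ge1/(rJ)$, the sum of the cosines is at most $|\sin(J\alpha/2)/\sin(\alpha/2)|\le(1-1/C)J$.
\item If $\alpha<1/(rJ)$, then $\theta$ is within $1/(2r^2J)$ of a nonzero multiple of $\pi/r$, so $|\theta|\ge2/r$. Each angle $(2ra+1)\theta$ is within $1/r$ of $\theta$ modulo $2\pi$. It is therefore at distance at least $1/r$ from $2\pi\ZZ$.
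\end{itemize}
Finally, \eqref{eq:upper} follows from Cauchy's formula.
\end{proof}

Let $\sigma^2=\Phi''(0)$, the variance of the weight for the profile $c$. Cauchy's estimate, and Lemma \ref{lem:decay} with $\theta\to0$, give
\begin{equation}\label{eq:sigma}
L^3/C\le\sigma^2\le CLk^2.
\end{equation}
The \emph{major arc} is the set of $q=\rho e^{i\theta}$ with $|\theta|\le\theta_0=L^{-3/2}\log L$. From now on, $o(\cdot)$ refers to a sequence of parameters, with $K$ fixed.

\begin{prop}\label{prop:saddle}
Let $(k,\eps)$ be $K$-admissible with $k\to\infty$, and suppose that $n=\mu_k(c,\eps)$ is an integer. Put
\[
X=\frac{\rho^{-n}u_k(c;\rho)}{\sigma\sqrt{2\pi}},\qquad v=\frac{u_k(\rho)}{u_k(c;\rho)}.
\]
Let $W(q)$ be a row vector of power series that converge absolutely for $|q|=\rho$. Suppose that $\omega>0$ and a row vector $W^*=O(\omega)$ satisfy $W=W^*+o(\omega)$ on the major arc, and $W=O(L^{10}\omega)$ on the whole circle. Then
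\[
[q^n]\,W(q)u_k(q)=X\bigl(W^*v+o(\omega)\bigr).
\]
\end{prop}
\begin{proof}
For $|\theta|\le\theta_0$, Lemma \ref{lem:block}(b) and Cauchy's estimates give
\[
\Phi(i\theta)=in\theta-\sigma^2\theta^2/2+O(Lk^3\theta_0^3),\qquad\delta_b(i\theta)=O(k\theta_0).
\]
Both errors tend to $0$, since $k=O(L\log L)$. Also $\sigma\theta_0\to\infty$ by \eqref{eq:sigma}, and $v=O(1)$. So the major arc contributes $X(W^*v+o(\omega))$ to Cauchy's integral. By Lemma \ref{lem:decay}, the rest of the circle contributes $O(X\sigma L^{10}\omega e^{-(\log L)^2/C})=o(X\omega)$.
\end{proof}

The profile $c$ plays no special role here, and the proposition applies equally to every $b\in B$. The last lemma lets us choose $\eps$.

\begin{lem}\label{lem:mean}
There is $\gamma=\gamma(r,\ell)>0$ such that $\mu=\mu_k(b,\eps)$ satisfies the following.
\begin{enumerate}[(a)]
\item If $\eps>0$, then $\mu\le1/(\gamma\eps^2)$. If $1/k\le\eps\le1$, then $\mu\ge\gamma/\eps^2$.
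\item If $\chi=1$ and $0<\eps\le1/k$, then $\mu\ge\gamma k/\eps$.
\item If $\chi=0$ and $\eps=-1/k$, then $\mu\le(h/2-6\gamma)k(k+1)$.
\item If $\chi=0$ and $\eps=-K/k$, then $\mu\ge hk(k-1)/2-k^2(\log|B|)/K$.
\end{enumerate}
\end{lem}
\begin{proof}
Suppose that $\eps k\ge-1$. By Lemma \ref{lem:block}(a) with $K=1$, the probability that $H_j>0$ is of order $\rho^j$, and the probability that $H_j=0$ is bounded below. Together with the mean of the extra summand for $\chi=1$, this gives (a), (b) and (c).

For (d), the function $\psi(s)=\log t_k(b;e^s)$ is convex, and $\psi(0)=k\log|B|$. By Lemma \ref{lem:H}(c), some path has weight at least $hk(k-1)/2$. Now use $\psi'(s)\ge(\psi(s)-\psi(0))/s$ with $s=K/k$.
\end{proof}

Let $e$ be the unit row vector at $c$, and put $E_a=E(q^{k+a})$. Proposition \ref{prop:rec} gives
\begin{equation}\label{eq:diff}
\begin{gathered}
f(n,k)=[q^n]\,eE_0u_{k-1},\qquad D(k)=[q^n]\,eW_1u_{k-1},\\
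D(k+1)-D(k)=[q^n]\,eW_2u_{k-1},
\end{gathered}
\end{equation}
where
\begin{align*}
W_1&=(E_1-E_0)+E_1E_0,\\
W_2&=(E_2-2E_1+E_0)+(E_2-E_1)(E_1+E_0)+E_1(E_1-E_0)+E_2E_1E_0.
\end{align*}
These identities carry out the cancellations exactly. As a result, the first-order estimate of Proposition \ref{prop:saddle} will be enough even at the peak.

\subsection{The increasing range}

\begin{prop}\label{prop:left}
Suppose that $n\to\infty$, $n/k^2\to\nu\in(0,\infty]$ and $f(n,k)>0$. Then eventually $D(k)>0$.
\end{prop}
\begin{proof}
A tight partition with parts at most $k$ has weight at most $hk(k+1)/2$. So if $\chi=0$, then $k\to\infty$ and $\nu\le h/2$. This leaves three cases.

\smallskip
\noindent\emph{Case 1: $\chi=1$ and $\nu<\infty$, or $\chi=0$ and $\nu<h/2$.}
By Lemma \ref{lem:mean}(a), (b) and (d), for a large fixed $K$ there is a $K$-admissible pair $(k-1,\eps)$ with $|\eps|(k-1)\le K$ and $\mu_{k-1}(c,\eps)=n$. The number $z=\rho^k$ is bounded away from $0$ and $\infty$, and also from $1$ if $\chi=1$.

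Thus $W_1$ is bounded on the circle, and $W_1=E(z)^2+o(1)$ on the major arc. The matrix $E(z)$ is nonnegative, and its off-diagonal entries are bounded below. So $eE(z)^2v\ge1/C$, and Proposition \ref{prop:saddle} gives $D(k)>0$.

\smallskip
\noindent\emph{Case 2: $\chi=1$ and $\nu=\infty$.}
Let $p_k(N)$ count the partitions of $N$ into parts at most $k$. It is nondecreasing in $N$. Hence
\[
Np_k(N)=\sum_{j\le k}\sum_{a\ge1}j\,p_k(N-ja)\le k\sum_{N'<N}p_k(N'),
\]
and so
\[
(k+1)\sum_{a\ge1}p_k\bigl(N-a(k+1)\bigr)\ge\sum_{N'<N-k}p_k(N')\ge\Bigl(\frac Nk-k\Bigr)p_k(N).
\]
For $N\ge n/(2r)$, this eventually gives $\sum_{a\ge1}p_k(N-a(k+1))\ge2p_k(N)$.

Now $u_k(c;q)=t_k(c;q)\sum_Np_k(N)q^{rN}$, and eventually $\deg t_k\le n/2$. Keeping only the diagonal entry of $E(q^{k+1})$, we get
\[
f(n,k+1)\ge[q^n]\,\frac{q^{r(k+1)}}{1-q^{r(k+1)}}\,u_k(c;q)\ge2g_k(n;c)\ge2f(n,k).
\]

\smallskip
\noindent\emph{Case 3: $\chi=0$ and $\nu=h/2$.}
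Here almost every step has the largest possible size. We cut each path at a point below which it still has some freedom.

For a path counted by $f(n,k)$ and for $J\le k$, put
\[
S_J=\sum_{j>J}H_j,\qquad w_J=\sum_{j\le J}jH_j,\qquad\Delta_J=\frac{hJ(J+1)}2-w_J+S_J.
\]
These numbers depend only on $n$ and on the \emph{upper part} $b^{(k)},\dots,b^{(J)}$. The difference $\Delta_J-S_J=\sum_{j\le J}j(h-H_j)$ is nonnegative and nondecreasing in $J$, and it is $o(k^2)$. The steps with $j>k/2$ carry weight at least $(3/8+o(1))hk^2$. Hence $hk/4\le S_J\le hk$ for $J\le k/2$. These estimates are uniform over all paths.

Define the \emph{cut} of the path to be the largest power of two $J\le k/2$ with $\Delta_J\ge\gamma J^2$, where $\gamma$ is as in Lemma \ref{lem:mean}. Whether a given $J$ is the cut depends only on the upper part at $J$. Since $hk/4\le\Delta_J=o(k^2)$, the cut exists, is at least $\sqrt k/C$, and is $o(k)$. Its maximality gives
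\[
\Delta_J\le\Delta_{2J}+hJ<4\gamma J^2+hJ.
\]
Therefore, eventually,
\[
(h/2-5\gamma)J^2\le w_J-S_J\le(h/2-\gamma/2)J^2.
\]

Write $b=b^{(J)}$. By Lemma \ref{lem:mean}(c) and (d), for a fixed large $K$ there is $\eps\in[-K/J,-1/J]$ with $\mu_J(b,\eps)=w_J-S_J$. Proposition \ref{prop:saddle} and \eqref{eq:sigma} give
\[
g_J(w_J-S_J;b)\ge C^{-1}J^{-3/2}\rho^{S_J-w_J}u_J(b;\rho).
\]
Comparing this with \eqref{eq:upper}, and using $\rho\ge e^{1/J}$, we obtain
\begin{equation}\label{eq:gain}
g_J(w_J;b)\le Ce^{-hk/(4J)}\,g_J(w_J-S_J;b).
\end{equation}

The left side counts the paths of weight $n$ with the given upper part. To interpret the right side, increase the index of every step of the upper part by one, which adds $S_J$ to the weight. Let step $J+1$ stay at $b$, and continue with any path of length $J$ and weight $w_J-S_J$. This produces $g_J(w_J-S_J;b)$ paths counted by $f(n,k+1)$. For fixed $J$, different upper parts produce different paths.

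So, by \eqref{eq:gain}, at most $Ce^{-hk/(4J)}f(n,k+1)$ paths have cut $J$. Summing over the powers of two $J=o(k)$ gives $f(n,k)=o(f(n,k+1))$.
\end{proof}

\subsection{The middle range}
Let $\kappa>0$ be the Perron--Frobenius eigenvalue of $A$.

\begin{prop}\label{prop:middle}
Suppose that $n\to\infty$, $k/\sqrt n\to\infty$ and $k=O(\sqrt n\log n)$. Then there is a unique $\eps$ with $\mu_{k-1}(c,\eps)=n$, and it is of order $n^{-1/2}$. Let $X$ and $v$ be as in Proposition \ref{prop:saddle} for the pair $(k-1,\eps)$, and put $y=\kappa e^{-\eps k}$. Then $Av=\kappa v+o(1)$, and
\begin{align}
f(n,k)&=Xy\,\bigl(1+o(1)\bigr),\label{eq:m0}\\
D(k)&=Xy\,\bigl(y-\eps+o(y+\eps)\bigr),\label{eq:m1}\\
D(k+1)-D(k)&=Xy\,\bigl(y^2-3y\eps+\eps^2+o((y+\eps)^2)\bigr).\label{eq:m2}
\end{align}
\end{prop}
\begin{proof}
Lemma \ref{lem:mean}(a) shows that $\eps$ exists and that $\gamma\le n\eps^2\le1/\gamma$. So $(k-1,\eps)$ is $K$-admissible for some fixed $K$, with $L=1/\eps$, and $z=\rho^k\to0$.

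Fix $S>0$. Since $\sum_{j<k}\rho^j\to\infty$, there is a largest $J$ with $\sum_{J<j<k}\rho^j\ge S$. Then $\rho^{J+2}\le z+\eps S\to0$, and hence
\[
G(\rho^{k-1})\cdots G(\rho^{J+1})=e^{SA}+o(1).
\]
The entries of $t_J(\rho)$ are comparable, by Lemma \ref{lem:block}(a), and $e^A$ is a positive matrix. Letting $S\to\infty$, the Perron--Frobenius theorem shows that $v$ tends to the positive eigenvector of $A$ with $c$-entry $1$.

On the major arc we have $q^k=z(1+o(1))$ and $1-q=\eps(1+o(1))$. Expanding $E(x)=xA+\cdots$, we find there that
\begin{gather*}
E_a=z\bigl(A+o(1)\bigr),\qquad E_{a+1}-E_a=-z\eps\bigl(A+o(1)\bigr),\\
E_2-2E_1+E_0=z\eps^2\bigl(A+o(1)\bigr).
\end{gather*}
Consequently,
\begin{align*}
W_1&=z\bigl(zA^2-\eps A+o(z+\eps)\bigr),\\
W_2&=z\bigl(z^2A^3-3z\eps A^2+\eps^2A+o((z+\eps)^2)\bigr).
\end{align*}
On the whole circle, $E_0$, $W_1$ and $W_2$ are $O(z)$. Apply Proposition \ref{prop:saddle} to \eqref{eq:diff}, with $\omega=z$, $z(z+\eps)$ and $z(z+\eps)^2$, respectively.
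\end{proof}

\subsection{The decreasing range}
We shall use a tail bound. For $0\le x\le1/2$ we have $\|E(x)\|\le Cx$, and $\sum_{j>k}\rho^j\le\rho^k/\eps$. So Lemma \ref{lem:block}(a) gives, for $\rho^k\le1/2$,
\begin{equation}\label{eq:tail}
0\le u_\infty(b;\rho)-u_k(b;\rho)\le C\bigl(e^{C\rho^k/\eps}-1\bigr)u_k(b;\rho).
\end{equation}

\begin{prop}\label{prop:right}
There are constants $K_1$ and $N_0$ such that, for large $n$ and $K_1\sqrt n\log n\le k<n$, we have $D(k)\le0$. The inequality is strict if $k\le n-N_0$. If $\ell\ge2$ and $(r,\ell)\ne(2,2)$, it is strict throughout this range.
\end{prop}
\begin{proof}
Put $K_1=4/\sqrt\gamma$. We first show that, for all $b$ and all $N$ at least some constant $N_0$,
\begin{equation}\label{eq:strict}
g_{k_1}(N;b)>g_\infty(N-1;b),\qquad\text{where }k_1=\lceil K_1\sqrt N\log N\rceil-1.
\end{equation}
Choose $\eps$ with $\mu_{k_1}(b,\eps)=N$. As before, $\gamma\le N\eps^2\le1/\gamma$. Proposition \ref{prop:saddle}, applied to $(1-q)u_{k_1}(b;q)$ with $\omega=\eps$, together with \eqref{eq:sigma}, gives
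\[
g_{k_1}(N;b)-g_{k_1}(N-1;b)\ge N^{-2}\rho^{-N}u_{k_1}(b;\rho)
\]
for large $N$. On the other hand, $\rho^{k_1}=O(N^{-4})$. So \eqref{eq:tail} gives
\[
g_\infty(N-1;b)-g_{k_1}(N-1;b)=O\bigl(N^{-3}\rho^{-N}u_{k_1}(b;\rho)\bigr).
\]
This proves \eqref{eq:strict}.

Now write $E(x)=\sum_{s\ge1}E^{(s)}x^s$, so that $E^{(s)}\ge0$ and $E^{(1)}=A$. Then
\[
-D(k)=\sum_{s\ge1}\sum_{b\in B}E^{(s)}(c,b)\bigl(g_{k-1}(n-sk;b)-g_k(n-sk-s;b)\bigr).
\]
Put $N=n-sk$. By Proposition \ref{prop:mono}, the bracket is at least $g_{k-1}(N;b)-g_\infty(N-1;b)$. If $N\ge N_0$, this is positive by \eqref{eq:strict}. If $N<N_0$, then $N<k$, and it equals $g_\infty(N;b)-g_\infty(N-1;b)\ge0$. The terms with $s=1$ now give the first two assertions.

For the last one, Proposition \ref{prop:mono} shows that it suffices to find $b$ with $A(c,b)=1$ and at least two nonzero entries. Take any $b$ with $A(c,b)=1$. If $b=\ell e_{i+1}$, then $c=e_i+(\ell-1)e_{i+1}$, and we may use $e_i+(\ell-2)e_{i+1}+e_{i+2}$ instead.
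\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
We claim that, for all large $n$ and all $k\le K_1\sqrt n\log n$ with $f(n,k)>0$,
\begin{equation}\label{eq:local}
D(k)\le0\quad\Longrightarrow\quad D(k+1)<0.
\end{equation}
Suppose not, and take a sequence of counterexamples along which $n\to\infty$ and $n/k^2$ has a limit in $[0,\infty]$. By Proposition \ref{prop:left} the limit is $0$, so Proposition \ref{prop:middle} applies. Since $D(k)\le0$, formula \eqref{eq:m1} gives $y\le(1+o(1))\eps$.

If $y\le\eps/2$, then \eqref{eq:m1} and \eqref{eq:m2} give
\[
D(k+1)\le-Xy\eps\bigl(\tfrac12+o(1)\bigr)<0.
\]
If $y>\eps/2$, then $y^2-3y\eps+\eps^2\le-\eps^2/4$, and \eqref{eq:m2} gives $D(k+1)<D(k)\le0$. Both are contradictions, so \eqref{eq:local} holds.

Let $k^*$ be the least $k\ge k_0$ with $D(k)\le0$. The counts increase strictly from $k_0$ to $k^*$. Since $D(k)<0$ implies $f(n,k)>0$, we can apply \eqref{eq:local} repeatedly. It gives $D(k)<0$ for $k^*<k\le K_1\sqrt n\log n+1$. Proposition \ref{prop:right} covers all larger $k$. \qed

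\begin{rem}\label{rem:ties}
The restriction in the last sentence of Theorem \ref{thm:main} is necessary, in both families. For $n\ge3$, we have $f(n,n-1)=f(n,n)=1$ when $\ell=1$, and $f(n,n-1)=f(n,n)=2$ when $c=(1,1)$.
\end{rem}

\section{The peak}\label{sec:peak}

The two constants that govern the peak can be given in closed form.

\begin{thm}\label{thm:peak}
We have $\kappa=\sin(\pi r/m)/\sin(\pi/m)$. Put
\[
\beta=\frac{\pi^2}6\left(\frac{(r^2-1)\ell}{rm}+\frac\chi r\right),\qquad s=\sqrt{\beta/n}.
\]
As $n\to\infty$, the peak in Theorem \ref{thm:main} satisfies
\[
k^*=\frac1s\Bigl(\log\frac\kappa s+o(1)\Bigr).
\]
Moreover, if $\tau=\kappa e^{-sk}/s$ stays in a compact subset of $(0,\infty)$, then
\[
\frac{f(n,k)}{g_\infty(n;c)}=\bigl(1+o(1)\bigr)\,s\,\tau e^{-\tau}.
\]
\end{thm}
\begin{proof}
Encode $b$ by integers $a_1>\cdots>a_r>a_1-m$ with $a_{j-1}-a_j=b_j+1$, where $a_0=a_r+m$. The moves recorded by $A$ increase one $a_j$ by $1$. The positive function $\prod_{j<j'}\sin(\pi(a_j-a_{j'})/m)$ is a constant multiple of
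\[
\det\bigl(e^{\pi ia_j(r+1-2p)/m}\bigr)_{1\le j,p\le r},
\]
and it vanishes after any forbidden move. It is therefore an eigenvector of $A$, with eigenvalue
\[
\sum_{p=1}^re^{\pi i(r+1-2p)/m}=\frac{\sin(\pi r/m)}{\sin(\pi/m)}.
\]

For fixed $a,p>0$, we have the standard estimate
\[
-\log(e^{-a\eps};e^{-p\eps})_\infty=\frac{\pi^2}{6p\eps}+O(\log(1/\eps))\qquad(\eps\to0^+).
\]
So Theorem \ref{thm:prod} gives $\log u_\infty(c;e^{-\eps})=\beta/\eps+O(\log(1/\eps))$.

Suppose that $e^{-\eps k}$ is of order $\eps$. The same is then true of $e^{-\eps'k}$ whenever $|\eps'-\eps|\le\eps^{5/4}$. By \eqref{eq:tail}, for these $\eps'$,
\[
\log u_{k-1}(c;e^{-\eps'})=\beta/\eps'+O(\log(1/\eps)).
\]
The left side is convex in $\eps'$, so its derivative at $\eps$ lies between the two difference quotients with step $\eps^{5/4}$. Hence
\begin{equation}\label{eq:mu}
\mu_{k-1}(c,\eps)=\beta\eps^{-2}\bigl(1+O(\eps^{1/4})\bigr).
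\end{equation}

By Propositions \ref{prop:left} and \ref{prop:right}, the integer $k=k^*-1$ lies in the range of Proposition \ref{prop:middle}. Since $D(k)>0\ge D(k+1)$, formulas \eqref{eq:m1} and \eqref{eq:m2} give $\kappa e^{-\eps k}\sim\eps$. Then \eqref{eq:mu} gives $\eps=s(1+O(s^{1/4}))$, and the formula for $k^*$ follows.

Finally, let $\tau$ stay in a compact subset of $(0,\infty)$. Applying \eqref{eq:mu} at $s(1\pm s^{1/5})$ shows that the $\eps$ of Proposition \ref{prop:middle} lies between these two values. Thus $y\sim s\tau$, and $f(n,k)\sim Xs\tau$ by \eqref{eq:m0}.

On the other hand, $u_\infty=Uu_{k-1}$ with $U=\cdots M(q^{k+1})M(q^k)$. The matrix $U$ is bounded on the circle $|q|=\rho$. On the major arc,
\[
\sum_{j\ge k}q^j=\tau/\kappa+o(1),\qquad\sum_{j\ge k}|q|^{2j}=o(1),
\]
so $U=e^{\tau A/\kappa}+o(1)$ there. Proposition \ref{prop:saddle} gives $g_\infty(n;c)\sim Xe^\tau$.
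\end{proof}

The number $\kappa$ is the quantum dimension of the vector representation of $\mathfrak{sl}_r$ at level $\ell$. For $\ell=1$ and $\chi=1$, we get $\kappa=1$ and $\beta=\pi^2/6$, in agreement with \cite{Sze} and \cite{ErdLeh}.

\begin{rem}\label{rem:grounded}
Kanade and Russell \cite[Sec.\ 6]{KanRus} gave a weight-preserving bijection from $2$-rowed tight cylindric partitions to the grounded partitions of \cite{DouHarKon}. It sends the largest part to the number of nonzero parts. Dombos, Dousse, and Jang \cite[Thms.\ 1.20, 1.21]{DomDouJan} extended it to every rank and to both families. Theorems \ref{thm:main} and \ref{thm:peak} therefore also describe the number of parts in these grounded partitions.
\end{rem}

\section{Questions}

We close with the problems that remain.

\begin{enumerate}[leftmargin=*]
\item Does Theorem \ref{thm:main} hold for every $n$? Our proof gives no information about small $n$.
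\item Can $n_0$ be chosen independently of the level, or of both rank and level? The constants in Lemma \ref{lem:block} deteriorate as $|B|$ grows. A uniform bound would also cover plane partitions.
\item Is $f(n,k)$ log-concave in $k$ for large $n$, apart from boundedly many terms at the end?
\item Can $k^*$ be determined to within a bounded error, and does the tie $f(n,k^*)=f(n,k^*+1)$ occur for infinitely many $n$?
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{BetBou} D.~Betea and J.~Bouttier, \emph{The periodic Schur process and free fermions at finite temperature}, arXiv:1807.09022.

\bibitem{BetOcc} D.~Betea and A.~Occelli, \emph{Peaks of cylindric plane partitions}, arXiv:2111.15538.

\bibitem{Bor} A.~Borodin, \emph{Periodic Schur process and cylindric partitions}, Duke Math. J. \textbf{140} (2007), 391--468.

\bibitem{CorWel} S.~Corteel and T.~Welsh, \emph{The $A_2$ Rogers--Ramanujan identities revisited}, arXiv:1905.08343.

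\bibitem{DomDouJan} B.~Dombos, J.~Dousse, and J.~Jang, \emph{Grounded partitions of type $A_n^{(1)}$ at level $\ell$, Andrews--Gordon type identities and cylindric partitions}, arXiv:2612.18559.

\bibitem{DouHarKon} J.~Dousse, L.~Hardiman, and I.~Konan, \emph{Partition identities from higher level crystals of $A_1^{(1)}$}, Proc. Amer. Math. Soc. (2025).

\bibitem{ErdLeh} P.~Erd\H{o}s and J.~Lehner, \emph{The distribution of the number of summands in the partitions of a positive integer}, Duke Math. J. \textbf{8} (1941), 335--345.

\bibitem{FodWel} O.~Foda and T.~A.~Welsh, \emph{Cylindric partitions, $\mathcal{W}_r$ characters and the Andrews--Gordon--Bressoud identities}, arXiv:1510.02213.

\bibitem{Fri} B.~Fristedt, \emph{The structure of random partitions of large integers}, Trans. Amer. Math. Soc. \textbf{337} (1993), 703--735.

\bibitem{GesKra} I.~M.~Gessel and C.~Krattenthaler, \emph{Cylindric partitions}, Trans. Amer. Math. Soc. \textbf{349} (1997), 429--479.

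\bibitem{HanXio} G.-N.~Han and H.~Xiong, \emph{Some useful theorems for asymptotic formulas and their applications to skew plane partitions and cylindric partitions}, arXiv:1707.04907.

\bibitem{KanRus} S.~Kanade and M.~C.~Russell, \emph{Tight cylindric partitions}, arXiv:2508.15113.

\bibitem{KurSey} K.~Kur\c{s}ung\"oz and H.~\"Omr\"uuzun Seyrek, \emph{A decomposition of cylindric partitions and cylindric partitions into distinct parts}, arXiv:2308.14514.

\bibitem{Rom} D.~Romik, \emph{Partitions of $n$ into $t\sqrt n$ parts}, European J. Combin. \textbf{26} (2005), 1--17.

\bibitem{Sze} G.~Szekeres, \emph{Some asymptotic formulae in the theory of partitions (II)}, Quart. J. Math. Oxford (2) \textbf{4} (1953), 96--111.

\end{thebibliography}

\end{document}
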